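\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}
\newcommand{\N}{\mathfrak N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\C}{\mathcal C}
\newcommand{\sX}{\mathsf X}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sH}{\mathsf H}
\newcommand{\bN}{\overline{\mathsf N}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Multipliers on symmetric spaces and in Dunkl settings]{Multipliers on symmetric spaces and in trigonometric Dunkl settings}
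\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sX$ be a Riemannian symmetric space of noncompact type and of arbitrary rank, and let $1<p<\infty$, $p\ne2$. Consider a Weyl invariant function $m$ which is bounded and holomorphic in the Clerc--Stein tube and satisfies H\"ormander's condition at high frequencies. We first prove that $m$ is a spherical multiplier of $L^p(\sX)$ if and only if its boundary value $m(\cdot+i|2/p-1|\rho)$ is a Euclidean Fourier multiplier of $L^p$. No regularity of the boundary value is assumed at bounded frequencies. Our second result is the corresponding characterization for the Opdam--Cherednik transform, for every root system and positive multiplicity, with no invariance imposed on the multiplier or on the functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Radial analysis on a symmetric space of noncompact type is a special case of the trigonometric Dunkl theory of Heckman, Opdam and Cherednik. This paper is about $L^p$ multipliers in both settings. We start with the framework, for which we refer to \cite{Op,Sch,An2}.

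Let $R$ be a crystallographic root system, possibly non-reduced, which spans a Euclidean space $\fa$ of dimension $N$. Let $W$ be its Weyl group, $R_+$ a positive system, $\fa^+$ the open positive chamber, and $k:R\to(0,\infty)$ a $W$-invariant function. We write $\eta(x)=\langle\eta,x\rangle$, we denote by $e^\eta$ the function $x\mapsto e^{\eta(x)}$, and $x^+$ is the point of $Wx$ in $\overline{\fa^+}$. Set
\[
\rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha,\qquad
\delta(x)=\prod_{\alpha\in R_+}\Big|2\sinh\frac{\alpha(x)}2\Big|^{2k_\alpha},\qquad
\N=N+2\sum_{\alpha\in R_+}k_\alpha .
\]
With $\sigma_\alpha$ the reflection in $\alpha^\perp$, the Cherednik operators are
\[
D_\xi f=\partial_\xi f+\sum_{\alpha\in R_+}k_\alpha\alpha(\xi)\frac{f-f\circ\sigma_\alpha}{1-e^{-\alpha}}-\rho(\xi)f .
\]
Let $G_\lambda$ be the smooth solution of $D_\xi G_\lambda=\lambda(\xi)G_\lambda$, $\xi\in\fa$, with $G_\lambda(0)=1$. The Opdam--Cherednik transform of $f\in C_c^\infty(\fa)$ and its inversion formula are
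\[
\HH f(\lambda)=\int_\fa f(x)G_{i\lambda}(-x)\delta(x)\,dx,\qquad
f(x)=\int_\fa\HH f(\lambda)G_{i\lambda}(x)\nu(\lambda)\,d\lambda,
\]
where $\nu$ is an explicit complex density. For $m\in L^\infty(\fa)$ we define $T_mf$ by inserting the factor $m(\lambda)$ in the last integral. The Laplacian $L=|\rho|^2-\sum_jD_{e_j}^2$, with $\{e_j\}$ an orthonormal basis, corresponds to $|\lambda|^2+|\rho|^2$.

Now let $\sX=\sG/\sK$, where $\sG$ is a connected noncompact semisimple Lie group with finite center and $\sK$ is a maximal compact subgroup. Let $R$ be twice the restricted root system, and let $k_{2\alpha}$ be half the multiplicity of the restricted root $\alpha$. Then $N$ is the rank of $\sX$, $\N=\dim\sX$, and $\HH$ restricts to the spherical transform on $W$-invariant functions. A $W$-invariant $m\in L^\infty(\fa)$ defines the spherical multiplier operator on $L^2(\sX)$. We also denote it by $T_m$, because the two operators agree on $\sK$-invariant functions.

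We write $\hat g(\lambda)=\int g(x)e^{-i\lambda(x)}dx$, $\check m$ for the inverse Fourier transform, and $\M_p$ for the space of Fourier multipliers of $L^p(\fa,dx)$. For $1\le p<\infty$, $p\ne2$, put
\[
\theta=\Big|\frac1p-\frac12\Big|,\qquad \rho_p=2\theta\rho,\qquad \T_p=\fa+i\operatorname{int}\conv(W\rho_p).
\]
Suppose that $m\in H^\infty(\T_p)$ and $\zeta\in\conv(W\rho_p)$. Then $e^\zeta\check m$ is the inverse Fourier transform of a bounded function $m_\zeta$. It equals $m(\cdot+i\zeta)$ for interior $\zeta$, and it is the weak-$*$ boundary value otherwise.

Fix $\psi\in C_c^\infty(\fa\setminus\{0\})$ equal to $1$ for $1/2\le|\lambda|\le2$. We say that $\mu\in L^\infty(\fa)$ satisfies \emph{H\"ormander's condition of order $s$ at infinity} if
\begin{equation}\label{H}
\sup_{t\ge t_0}\|(I-\Delta)^{s/2}[\psi(\cdot)\mu(t\cdot)]\|_\infty<\infty\quad\text{for some }t_0\ge1 .
\end{equation}

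\medskip
Our first aim concerns symmetric spaces. Clerc and Stein \cite{CS} showed that a spherical multiplier of $L^p(\sX)$ belongs to $H^\infty(\T_p)$. Sufficient conditions were given in \cite{CS,ST} for special classes of spaces. Anker \cite{An1} treated all $\sX$, assuming that $|\partial^\beta m(\lambda)|\ls(1+|\lambda|)^{-|\beta|}$ in $\T_p$ for $|\beta|\le[\N\theta]+1$. After the work \cite{GMM}, Ionescu \cite{Io1,Io2} allowed singularities of Mikhlin type at the purely imaginary points of $\partial\T_p$. Meda and Wr\'obel \cite{MW} obtained Marcinkiewicz conditions on products of rank one spaces.

It is natural to ask whether differential conditions can be replaced by the requirement that $m_{\rho_p}$ be a Euclidean multiplier. For homogeneous trees this is a theorem of Celotto, Meda and Wr\'obel \cite{CMW}, and Wr\'obel \cite{Wr} proved sufficient conditions of this kind in rank one. To our knowledge the question has remained open in higher rank. We answer it as follows.

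\begin{thm}\label{thm-X}
Let $\sX$ have arbitrary rank and let $1<p<\infty$, $p\ne2$. Let $m\in H^\infty(\T_p)$ be $W$-invariant, and assume that $m_{\rho_p}$ satisfies \eqref{H} for some $s>\N\theta$. Then the following are equivalent.
\begin{enumerate}[\rm (a)]
\item $T_m$ is bounded on $L^p(\sX)$.
\item $T_m$ is bounded on the $\sK$-invariant functions in $L^p(\sX)$.
\item $m_{\rho_p}\in\M_p$.
\end{enumerate}
\end{thm}

The hypotheses of Anker and of Ionescu make $m_{\rho_p}$ a Mikhlin--H\"ormander multiplier, so their $L^p$ theorems are special cases, and we use no more derivatives than \cite{An1}. At bounded frequencies the result is definitive: anisotropic, Marcinkiewicz and nonsmooth Euclidean multipliers are all admitted.

Condition \eqref{H} remains a hypothesis and is not necessary for boundedness. We do not characterize multipliers which oscillate strongly at infinity, and the theorem does not cover the singularities along unbounded sets allowed in \cite{MW}. Proposition~\ref{prop-large}(a) below is a criterion which needs no regularity at all.

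\medskip
Our second aim is the Opdam--Cherednik transform. For the rational Dunkl transform, H\"ormander theorems were proved in \cite{DH,Bui,CLWW}. In the trigonometric setting, see \cite{Ku} for $L^p$--$L^q$ multipliers and \cite{LR} for Littlewood--Paley theory in the compact case. We are not aware of an analogue of Anker's theorem for general $R$ and $k$, where there is no underlying group.

\begin{thm}\label{thm-OC}
Let $1<p<\infty$, $p\ne2$.
\begin{enumerate}[\rm (a)]
\item If $m\in L^\infty(\fa)$ and $T_m$ is bounded on $L^p(\fa,\delta)$, then $m\in H^\infty(\T_p)$.
\item Let $m\in H^\infty(\T_p)$, and assume that every $m_{w\rho_p}$, $w\in W$, satisfies \eqref{H} for some $s>\N\theta$. Then $T_m$ is bounded on $L^p(\fa,\delta)$ if and only if $m_{w\rho_p}\in\M_p$ for all $w\in W$.
\end{enumerate}
\end{thm}

The proof also gives an endpoint result in both settings. Suppose that $m\in H^\infty(\T_1)$, and that each $m_{w\rho}$ satisfies \eqref{H} with $s>\N/2$ and is locally in $\M_1$. Then $T_m$ is of weak type $(1,1)$.

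The function $i\lambda(\xi)(\langle\lambda,\lambda\rangle+|\rho|^2)^{-1/2}$ is a symbol of order zero in $\T_p$ when $1<p<\infty$. Hence Theorem~\ref{thm-OC} and interpolation give:

\begin{cor}
The Riesz transforms $D_\xi L^{-1/2}$ are bounded on $L^p(\fa,\delta)$ for $1<p<\infty$.
\end{cor}

Our method comes from Bui's paper \cite{Bui} on the rational case, which builds on \cite{DH}. There the boundedness of translations is replaced by two properties of a multiplier kernel: its support in the orbit distance, and an $L^2$ bound normalized by the volume of balls through the heat kernel. Moreover, function spaces attached to the operator are identified with geometric ones by almost diagonal estimates.

We show that when the volume grows exponentially, support and Plancherel estimates already produce almost diagonal bounds with exponential decay. They identify an amalgam space over $(\fa,\delta)$ with a Euclidean one, by means of the Abel transform (Theorem~\ref{thm-iso}). The use of the Abel transform for multipliers goes back to \cite{An1}, and an isomorphism of this kind for radial functions on trees is in \cite{CMS}. On $\sX$ we combine these bounds with transference in Iwasawa coordinates, as in \cite{Io1,Io2}. The new point there is Lemma~\ref{lem-point}. It reduces the behaviour near all the faces of the chamber to one first order estimate for each simple root.

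\medskip
Section 2 contains kernel estimates and a decomposition of multipliers. In Section 3 we prove the isomorphism theorem and the necessary conditions. Section 4 proves both theorems from two large scale estimates, and verifies those estimates for the Opdam--Cherednik transform. Section 5 verifies them on $\sX$.

The letters $C,c$ denote positive constants which may change from line to line. We write $A\ls B$ for $A\le CB$, and $A\simeq B$ if $A\ls B\ls A$.

\section{Preliminaries}

We refer to $(\fa,\delta\,dx)$, with the orbit distance $d(x,y)=|x^+-y^+|$, as \emph{case} (I). We refer to $\sX$, with its Riemannian distance and with $W$-invariant multipliers, as \emph{case} (II); there $L$ is the nonnegative Laplace--Beltrami operator. In both cases $\|\cdot\|_p$ is the corresponding Lebesgue norm and $V(y,r)$ is the measure of the $d$-ball. We keep $B(0,r)$ for Euclidean balls in $\fa$. In case (I),
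\begin{equation}\label{vol}
V(y,r)\simeq r^Ne^{2\rho(y^+)}\prod_{\alpha\in R_+}\min(1,|\alpha(y)|+r)^{2k_\alpha},\qquad 0<r\ls1 .
\end{equation}
So in both cases $V(y,r)\ls(r/t)^\N V(y,t)$ for $0<t\le r\ls1$.

\subsection{The Abel transform}
Let $R_+^0$ be the set of indivisible positive roots, and put $k'_\alpha=k_\alpha+k_{2\alpha}$, with $k_{2\alpha}=0$ if $2\alpha\notin R$. Define
\[
\omega(\lambda)=\prod_{\alpha\in R^0_+}(1+|\alpha(\lambda)|)^{k'_\alpha},\qquad
\omega_0(\lambda)=\omega(\lambda)\prod_{\alpha\in R^0_+}\frac{|\alpha(\lambda)|}{1+|\alpha(\lambda)|}.
\]
By Stirling's formula, $\omega_0\simeq|\mathbf c|^{-1}$ on $\fa$, where $\mathbf c$ is Harish-Chandra's function. We use the following results of Opdam \cite[Sections 6, 8, 9]{Op}; see also \cite[Section 4]{An2}.
\begin{enumerate}[(O1)]
\item The Abel transform $\A$, defined by $\widehat{\A f}=\HH f$, is a topological automorphism of $C_c^\infty(\fa)$, and $\A D_\xi=\partial_\xi\A$. Both $\A$ and $\A^{-1}$ preserve $W$-invariance, and they preserve the property of being supported in $\conv(Wx)$.
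\item For $\lambda\in\fa$ we have $|G_{i\lambda}|\le|W|^{1/2}$ and $|\nu(\lambda)|\simeq\omega(\lambda)\omega_0(\lambda)$.
\item $\|f\|_2^2=c\sum_{w}\int_\fa|\HH(f\circ w)|^2|\mathbf c|^{-2}d\lambda$. In particular, $\|\omega_0\HH f\|_{L^2(d\lambda)}\ls\|f\|_2$.
\end{enumerate}
Let $\C$ be the closed cone spanned by $R_+$. Then $|v|\ls\rho(v)$ on $\C$. By (O1), if $f$ is supported within orbit distance $O(1)$ of $y$, then
\begin{equation}\label{supp}
y^++C\rho-x^+\in\C\qquad\text{for all }x\in\supp\A^{\pm1}f .
\end{equation}

Let $H^\omega$ be the Hilbert space with norm $\|g\|_{H^\omega}=\|\omega\hat g\|_{L^2(d\lambda)}$. This norm is invariant under translations. Since $\omega(\lambda+\xi)\ls\omega(\lambda)(1+|\xi|)^\N$, multiplication by a function in $C_c^\infty$ is bounded on $H^\omega$. Put $\B g(x)=\int\hat g(\lambda)G_{i\lambda}(x)\nu(\lambda)d\lambda$, so that $\B=\A^{-1}$ on $C_c^\infty$. For $f\in C_c^\infty$,
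\begin{equation}\label{pair}
\int\B g(x)f(-x)\delta(x)\,dx=\int\hat g\,\HH f\,\nu\,d\lambda .
\end{equation}
Therefore (O2) and (O3) yield
\begin{equation}\label{B}
\|\B g\|_2\ls\|g\|_{H^\omega}.
\end{equation}
So $\B$ extends to $H^\omega$, and it is injective there by \eqref{pair} and (O1). We have $T_mf=\B(\check m*\A f)$. By \eqref{pair}, $T_m$ is its own transpose for the pairing $\int f(x)g(-x)\delta(x)dx$.

\subsection{Kernel estimates}

\begin{lem}\label{lem-prop}
In both cases, let $\mu\in L^\infty$ and $\supp\check\mu\subset\overline{B(0,r)}$ with $r\ls1$. Then $\|T_\mu\|_{2\to2}\ls\|\mu\|_\infty$, and $T_\mu f$ is supported in $\{d(\cdot,\supp f)\le r\}$.
\end{lem}

\begin{proof}
In case (II) this follows from the Plancherel and Paley--Wiener theorems. In case (I), define a group on $C_c^\infty$ by $U(a)f=\A^{-1}[\A f(\cdot+a)]$. Then $u=U(ta)f$ solves $\partial_tu=D_au$, and
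\[
D_au=\partial_au+\tfrac12(\partial_a\log\delta)u-\tfrac12\sum_{\alpha\in R_+}k_\alpha\alpha(a)\big(\coth\tfrac\alpha2+1\big)u\circ\sigma_\alpha .
\]
Let $\varphi$ be real, Lipschitz and $W$-invariant. We integrate the first two terms by parts. The terms with $\coth\frac\alpha2$ contribute no real part, by the substitution $x\mapsto\sigma_\alpha x$. Thus
\[
\operatorname{Re}\int e^{2\varphi}\bar u\,D_au\,\delta\,dx\le|a|(\|\nabla\varphi\|_\infty+C)\|e^\varphi u\|_2^2 ,
\]
and $\|e^\varphi U(a)f\|_2\le e^{|a|(\|\nabla\varphi\|_\infty+C)}\|e^\varphi f\|_2$. Take $\varphi=n\,d(\cdot,\supp f)$ and let $n\to\infty$. This shows that $U(a)$ enlarges supports by at most $|a|$. Taking $\varphi=0$ gives $\|U(a)\|_{2\to2}\le e^{C|a|}$.

After mollification we may assume that $\check\mu$ is smooth. Then $T_\mu=\int\check\mu(a)U(-a)da$, and the support statement follows. For the norm we use transference \cite{CW}. Put $F(b)=U(b)f$ for $|b|\le1+r$, and $F(b)=0$ otherwise. Then $T_\mu f=U(-b)[(\check\mu*F)(b)]$ for $|b|\le1$. Hence
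\[
\|T_\mu f\|_2^2\ls\int\|(\check\mu*F)(b)\|_2^2\,db\le\|\mu\|^2_\infty\int\|F(b)\|_2^2\,db\ls\|\mu\|_\infty^2\|f\|_2^2 .\qedhere
\]
\end{proof}

Fix an integer $M>\N/4$.

\begin{lem}\label{lem-sob}
In both cases, for $v\in C_c^\infty$ and $0<t\ls1$,
\[
|v(y)|\ls V(y,t)^{-1/2}\|(I+t^2L)^Mv\|_2 .
\]
\end{lem}

\begin{proof}
In case (II) this is the Sobolev inequality on a manifold of bounded geometry. In case (I),
\[
\langle Lv,v\rangle=\int|\nabla v|^2\delta\,dx+\sum_{\alpha\in R_+}\frac{k_\alpha|\alpha|^2}8\int\frac{|v-v\circ\sigma_\alpha|^2}{\sinh^2(\alpha/2)}\,\delta\,dx .
\]
The closure of this form is a $W$-invariant Dirichlet form, and we let $L$ denote its generator. Positivity gives $|e^{-t^2L}u|\le e^{-t^2L}\sum_w|u\circ w|$. On invariant functions the form is the Neumann form $\int_{\fa^+}|\nabla v|^2\delta\,dx$.

Let $\Omega$ be the intersection of $\fa^+$ with a ball of radius $r\ls1$ centered in $\overline{\fa^+}$. Then $\Omega$ is convex, and $\sup_\Omega\delta\ls r^{-N}\int_\Omega\delta$. Since $\delta$ is log-concave on $\fa^+$, we have $\delta(x)\delta(x')\le\delta(z)\sup_\Omega\delta$ for $x,x'\in\Omega$ and $z\in[x,x']$. Integration along segments now gives the Poincar\'e inequality on $\Omega$ with constant $Cr^2$.

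For a strongly local Dirichlet space, local doubling and local Poincar\'e inequalities imply the heat kernel bound $h_{t^2}(y,y)\ls V(y,t)^{-1}$ for $t\ls1$; see \cite{St}. Consequently $|e^{-t^2L}u(y)|\ls V(y,t)^{-1/2}\|u\|_2$. It remains to use doubling in the formula $(I+t^2L)^{-M}=\Gamma(M)^{-1}\int_0^\infty\tau^{M-1}e^{-\tau}e^{-\tau t^2L}d\tau$.
\end{proof}

The next estimate is the counterpart of the Plancherel estimate in \cite[Section 4]{Bui}.

\begin{prop}\label{prop-pl}
In both cases, let $0<t\le r\ls1$, $\supp\check\mu\subset\overline{B(0,r)}$ and $|\mu(\lambda)|\le(1+t|\lambda|)^{-2M}$. Then
\[
\|T_\mu f\|_2\ls\|V(\cdot,t)^{-1/2}f\|_1,\qquad\|T_\mu\|_{1\to1}\ls(r/t)^{\N/2}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem-prop}, $(I+t^2L)^MT_\mu$ is bounded on $L^2$. So Lemma~\ref{lem-sob} gives $|T_\mu u(y)|\ls V(y,t)^{-1/2}\|u\|_2$. The same holds for the transpose of $T_\mu$, which proves the first estimate. For the second, split $f$ into pieces supported in balls of radius $r$. Then use Lemma~\ref{lem-prop}, the Cauchy--Schwarz inequality and doubling.
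\end{proof}

\subsection{Decomposition of multipliers}
Fix a radial $\beta_0\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,1/2)$, and set $\beta=\beta_0-\beta_0(2\cdot)$. For $r\in2^{\mathbb Z}$ let $\mu^{\le r}$, $\mu^{>r}$ and $\mu^{(r)}$ be the Fourier transforms of
\[
\beta_0(\cdot/r)\check\mu,\qquad(1-\beta_0(\cdot/r))\check\mu,\qquad\beta(\cdot/r)\check\mu .
\]
These operations commute with $m\mapsto m_\zeta$.

Let $K\ge s+1$ be a large integer, to be chosen in Section 4. Fix a radial $\phi\in C_c^\infty(B(0,1))$ such that $\Phi=\hat\phi$ satisfies $1-\Phi(\lambda)=O(|\lambda|^K)$. Put $\Theta_0=\Psi_0=\Phi$ and
\[
\Theta_l=\Phi(2^{-l}\cdot)+\Phi(2^{1-l}\cdot),\qquad\Psi_l=\Phi(2^{-l}\cdot)-\Phi(2^{1-l}\cdot),\qquad l\ge1 .
\]
Then $\sum_{l\le n}\Psi_l=\Phi(2^{-n}\cdot)$ and $\sum_{l\le n}\Psi_l\Theta_l=\Phi(2^{-n}\cdot)^2$. For fixed $\zeta$, the function $\Psi_{l,\zeta}=\Psi_l(\cdot+i\zeta)$ satisfies
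\begin{equation}\label{Psi}
|\Psi_{l,\zeta}(\lambda)|\ls\min\{1,2^{-l}(1+|\lambda|)\}^K(1+2^{-l}|\lambda|)^{-N}.
\end{equation}

\begin{lem}\label{lem-euc}
Let $\mu\in L^\infty$ satisfy \eqref{H}, and fix $\zeta\in\fa$.
\begin{enumerate}[\rm (a)]
\item For $r\le1$, the Fourier transform of $e^{-\zeta}\beta(\cdot/r)\check\mu$ is $O((1+r|\lambda|)^{-s})$.
\item For $r\ge1$, $\|\mu^{(r)}\Psi_{l,\zeta}\|_\infty\ls(2^lr)^{-s}+2^{-lK}$.
\item If $1\le p<2$, $s>N\theta$ and $\mu$ is locally in $\M_p$, then for $r\ge1$,
\[
\|\mu^{>r}\Psi_{l,\zeta}\|_{\M_p}\ls(2^lr)^{N\theta-s}+2^{-lK}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $\mu^{(r)}$ is the convolution of $\mu$ with $cr^N\hat\beta(r\cdot)$, so it is uniformly bounded. Let $t=|\lambda|\ge\max(t_0,1/r)$. The part $\psi(\cdot/t)\mu$ contributes $O((rt)^{-s})$ to $\mu^{(r)}(\lambda)$, by \eqref{H} and because $\beta$ vanishes near $0$. The rest of $\mu$ vanishes within distance $t/2$ of $\lambda$, and it also contributes $O((rt)^{-s})$. For $r\le1$ the functions $e^{-r\zeta}\beta$ form a bounded set in $C_c^\infty(\fa\setminus\{0\})$, and the same argument applies to them. This proves (a).

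Let $r\ge1$. Write $\mu=\mu'+\mu''$, where $\mu'=\psi_0\mu$ and $\psi_0\in C_c^\infty$ equals $1$ on $B(0,2t_0)$. The argument above, and the vanishing of $\mu''$ on $B(0,2t_0)$, give $|\mu''^{(r)}(\lambda)|\ls r^{-s}(1+|\lambda|)^{-s}$ for all $\lambda$. By \eqref{Psi},
\[
|\mu''^{(r)}\Psi_{l,\zeta}(\lambda)|\ls(2^lr)^{-s}(1+2^{-l}|\lambda|)^{-N}.
\]
The kernel of this multiplier is supported in $B(0,2r)$. So its $\M_1$ norm is $O((2^lr)^{N/2-s})$ by the Cauchy--Schwarz inequality, and its $\M_p$ norm is $O((2^lr)^{N\theta-s})$ by interpolation. Summation over dyadic radii gives (b) and (c) for $\mu''$.

Since $\mu'$ has compact support, \eqref{Psi} and Cauchy's estimates give
\[
\|\mu'(\cdot-\xi)\Psi_{l,\zeta}\|_{\M_q}\ls2^{-lK}(1+|\xi|)^K\|\mu'\|_{\M_q},\qquad q\in\{p,2\}.
\]
Both $\mu'^{(r)}$ and $\mu'^{>r}$ are integrals of the translates $\mu'(\cdot-\xi)$ against measures whose absolute moments are bounded uniformly in $r\ge1$. So $\mu'$ contributes $O(2^{-lK})$ to (b) and (c).
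\end{proof}

\section{Function spaces in the trigonometric Dunkl setting}

In this section we are in case (I), and $1\le p\le2$.

\subsection{The isomorphism theorem}
Identify $\fa$ with $\mathbb R^N$. Fix $0\le\chi\in C_c^\infty$ such that the functions $\chi_a=\chi(\cdot-a)$, $a\in\mathbb Z^N$, sum to $1$. For $\eta\in\fa^+$ let $\X^p_\eta\subset L^2(\delta)$ and $\Y^p_\eta\subset H^\omega$ be the Banach spaces with norms
\[
\|f\|_{\X^p_\eta}=\Big(\sum_{y}e^{p\eta(y^+)}\|\chi_yf\|_2^p\Big)^{1/p},\qquad
\|g\|_{\Y^p_\eta}=\Big(\sum_{a}e^{p\eta(a^+)}\|\chi_ag\|_{H^\omega}^p\Big)^{1/p}.
\]
The space $C_c^\infty$ is dense in both. We write $\|g\|_{\Z^p}$ for the second expression with $\eta=0$. Since $\eta(a^+)=\max_w(w\eta)(a)$,
\begin{equation}\label{YZ}
\|g\|_{\Y^p_\eta}\simeq\sum_{w\in W}\|e^{w\eta}g\|_{\Z^p},\qquad
\|g\|_{\Z^p}^p\simeq\int_\fa\|\chi\,g(\cdot+b)\|_{H^\omega}^p\,db .
\end{equation}

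\begin{thm}\label{thm-iso}
For every $\eta\in\fa^+$, the Abel transform extends to an isomorphism of $\X^p_\eta$ onto $\Y^p_\eta$, with inverse $\B$.
\end{thm}

\begin{proof}
We claim that for each fixed $\zeta\in\fa^+$, and all $f,g\in C_c^\infty$,
\begin{align}
\|\chi_y\A^{-1}(\chi_ag)\|_2&\ls e^{\zeta(a^+-y^+)}\|\chi_ag\|_{H^\omega},\label{ad1}\\
\|\chi_a\A(\chi_yf)\|_{H^\omega}&\ls e^{\zeta(y^+-a^+)}\|\chi_yf\|_2 .\label{ad2}
\end{align}
Assume this, and take $\zeta=\eta\pm\epsilon e_j$, $1\le j\le N$, with $\epsilon$ small. After the weights $e^{\eta(y^+)}$ and $e^{\eta(a^+)}$ are inserted, both matrices are $O(e^{-c|a^+-y^+|})$. Schur's test shows that $\A$ and $\A^{-1}$ are bounded between the two spaces, and the theorem follows by density.

By \eqref{supp}, the left side of \eqref{ad1} vanishes unless $\zeta(a^+-y^+)\ge-C$. So \eqref{ad1} follows from \eqref{B}.

To prove \eqref{ad2}, let $\xi\in W\zeta$, $\epsilon_\alpha=\operatorname{sgn}\alpha(\xi)$, and
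\[
Q(\lambda)=\HH(\chi_yf)(\lambda)\prod_{\alpha\in R_+^0}\big(-i\epsilon_\alpha\alpha(\lambda)\big)\big(1-i\epsilon_\alpha\alpha(\lambda)\big)^{k'_\alpha-1}.
\]
The modulus of the product is comparable to $\omega_0(\lambda)$ at a real point $\lambda$, and to $\omega(\lambda)$ at $\lambda+i\xi$. By \eqref{supp}, $\xi(x)\le h:=\zeta(y^+)+C$ on the support of $\A(\chi_yf)$. Hence
\[
z\longmapsto e^{izh}Q(\cdot+z\xi)\in L^2(\fa,d\lambda)
\]
is holomorphic for $\operatorname{Im}z>0$, and bounded and continuous for $\operatorname{Im}z\ge0$. On the real axis its norm is the constant $\|Q\|_{L^2(d\lambda)}$, which is $O(\|\chi_yf\|_2)$ by (O3). The maximum principle at $z=i$ gives
\[
\|e^\xi\A(\chi_yf)\|_{H^\omega}\simeq\|Q(\cdot+i\xi)\|_{L^2(d\lambda)}\ls e^{\zeta(y^+)}\|\chi_yf\|_2 .
\]
Choose $\xi$ with $\xi(a)=\zeta(a^+)$ and multiply by $\chi_ae^{-\xi}$. This proves \eqref{ad2}.
\end{proof}

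\begin{lem}\label{lem-Z}
Let $1\le p<2$ and $f,g\in C_c^\infty$.
\begin{enumerate}[\rm (a)]
\item $\|u\|_p\ls\|u\|_{\X^p_{\rho_p}}$ for $u\in\X^p_{\rho_p}$, and $\|T_{\Theta_l}f\|_{\X^p_{\rho_p}}\ls2^{l\N\theta}\|f\|_p$.
\item $\|\check\mu*g\|_{\Z^p}\ls\|\mu\|_{\M_p}\|g\|_{\Z^p}$.
\item If $\supp\check\mu\subset B(0,r)$ and $r\ge1$, then $\|\check\mu*g\|_{\Z^p}\ls r^{N\theta}\|\mu\|_\infty\|g\|_{\Z^p}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first estimate is H\"older's inequality, since $V(y,1)^\theta\simeq e^{\rho_p(y^+)}$. Proposition~\ref{prop-pl} and \eqref{vol} give
\[
\|T_{\Theta_l}(\chi_yf)\|_2\ls2^{l\N/2}e^{-\rho(y^+)}\|f\|_1 .
\]
Interpolating with Lemma~\ref{lem-prop}, we get $\|T_{\Theta_l}(\chi_yf)\|_2\ls2^{l\N\theta}e^{-\rho_p(y^+)}\|f\|_{L^p(\supp\chi_y)}$. These functions are supported within distance $O(1)$ of $Wy$, so we may sum over $y$.

(b) The map which sends $g$ to the $H^\omega$-valued function $b\mapsto\chi\,g(\cdot+b)$ commutes with convolution. By the Marcinkiewicz--Zygmund theorem, a bounded operator on $L^p$ has a bounded Hilbert space valued extension. Now use \eqref{YZ}. This argument is also valid for $p=2$.

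(c) Group the terms $\chi_ag$ into sums $g_Q$, according to a tiling by cubes $Q$ of side $r$. By H\"older's inequality and (b) with exponent $2$,
\[
\|\check\mu*g_Q\|_{\Z^p}\ls r^{N\theta}\|\check\mu*g_Q\|_{\Z^2}\ls r^{N\theta}\|\mu\|_\infty\|g_Q\|_{\Z^p}.
\]
The supports of the functions $\check\mu*g_Q$ have bounded overlap, and (c) follows.
\end{proof}

\subsection{Necessary conditions}

\begin{prop}\label{prop-nec}
Let $1<p<2$ and $m\in L^\infty(\fa)$.
\begin{enumerate}[\rm (a)]
\item If $T_m$ is bounded on $L^p(\delta)$, then $m\in H^\infty(\T_p)$.
\item If $m\in H^\infty(\T_p)$ and $\|T_mf\|_p\ls\|f\|_p$ for all $W$-invariant $f\in C_c^\infty$, then each $m_{w\rho_p}$ is locally in $\M_p$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\X=\X^p_{\rho_p}$, $\Y=\Y^p_{\rho_p}$ and $\mu=m\Theta_l$. In this proof the constants may depend on $l$. Let $f\in C_c^\infty$, with $f$ invariant in (b). By Lemma~\ref{lem-Z}(a), $\B(\check\mu*\A f)=T_{\Theta_l}T_mf$ lies in $\X$. By Theorem~\ref{thm-iso} and the injectivity of $\B$,
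\begin{equation}\label{nec}
\|\check\mu*\A f\|_\Y\ls\|f\|_p\ls\|\A f\|_\Y .
\end{equation}

(a) For $\lambda\in\T_p$, the functional $g\mapsto\hat g(\lambda)$ is bounded on $\Y$ and depends holomorphically on $\lambda$. So $m\Theta_l\HH f$ extends holomorphically to $\T_p$. We can choose $l$ and $f$ so that $\Theta_l\HH f$ is nonzero at any given point. Hence $m$ extends holomorphically. For such a choice, $\ell(u)=(\A T_{\Theta_l}u)^\wedge(\lambda)$ is a nonzero bounded functional on $L^p(\delta)$, and $\ell\circ T_m=m(\lambda)\ell$. Therefore $|m(\lambda)|\le\|T_m\|_{p\to p}$.

(b) Let $\zeta\in W\rho_p$ and $h\in C_c^\infty$. The functions $g_n(x)=\sum_{w}h(wx-n\zeta)$ are invariant. By \eqref{YZ}, $\|g_n\|_\Y\ls e^{n|\zeta|^2}\|e^\zeta h\|_{\Z^p}$ for large $n$. Each $\check\mu*(h\circ w)$ tends to $0$ at infinity with all its derivatives, and $\zeta$ is regular. Hence $(\check\mu*g_n)(\cdot+n\zeta)\to\check\mu*h$ in $C^\infty_{\rm loc}$. By Fatou's lemma and \eqref{nec},
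\[
\|e^\zeta(\check\mu*h)\|_{\Z^p}\ls\liminf_ne^{-n|\zeta|^2}\|\check\mu*g_n\|_\Y\ls\|e^\zeta h\|_{\Z^p}.
\]
Thus the multiplier $\mu_\zeta$ is bounded for the $\Z^p$ norm. This norm dominates the norm of $L^p(dx)$, while $\|\check\Theta_l*h\|_{\Z^p}\ls\|h\|_{L^p(dx)}$. So $m_\zeta\Theta_l(\cdot+i\zeta)\Theta_l\in\M_p$. On any given ball the last two factors are smooth and nonvanishing once $l$ is large.
\end{proof}

\section{The multiplier theorems}

The part of the kernel away from the origin is controlled by two estimates. The first exploits the Euclidean multiplier norm but loses derivatives. The second has the right order in $l$ but uses only the supremum norm.

\begin{prop}\label{prop-large}
Let $1\le p<2$ and $\mu\in H^\infty(\T_p)$. The following hold in both cases.
\begin{enumerate}[\rm (a)]
\item There is $C_1$, independent of $K$, such that
\[
\|T_{\mu\Theta_l}\|_{p\to p}\ls2^{C_1l}\max_w\|\mu_{w\rho_p}\|_{\M_p}.
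\]
\item If $\supp\check\mu\subset B(0,r)$ and $r\ge1$, then
\[
\|T_{\mu\Theta_l}\|_{p\to p}\ls(2^{l\N}r^N)^\theta\max_w\|\mu_{w\rho_p}\|_\infty .
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof in case {\rm (I)}]
Let $f\in C_c^\infty$ and $g=\A T_{\Theta_l}f$, so that $T_{\mu\Theta_l}f=\B(\check\mu*g)$. By Lemma~\ref{lem-Z}(a), Theorem~\ref{thm-iso} and \eqref{YZ},
\[
\|T_{\mu\Theta_l}f\|_p\ls\sum_{\zeta\in W\rho_p}\|(e^\zeta\check\mu)*(e^\zeta g)\|_{\Z^p},\qquad\|e^\zeta g\|_{\Z^p}\ls2^{l\N\theta}\|f\|_p .
\]
Now apply parts (b) and (c) of Lemma~\ref{lem-Z}.
\end{proof}

Case (II) is proved in Section 5. We next treat the local part, with the smoothing device of Duong and McIntosh \cite{DM}.

\begin{prop}\label{prop-loc}
Let $1\le p<2$ and $m\in H^\infty(\T_p)$, and let $m_{\rho_p}$ satisfy \eqref{H} with $s>\N\theta$. In both cases, $T_{m^{\le1}}$ is bounded on $L^p$ if $p>1$, and is of weak type $(1,1)$ if $p=1$.
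\end{prop}

\begin{proof}
Apply Lemma~\ref{lem-euc}(a) to $\mu=m_{\rho_p}$, with $\zeta=\rho_p$. It gives $|m^{(r)}(\lambda)|\ls(1+r|\lambda|)^{-s}$ for dyadic $r\le1$. Put $P_{r,l}=m^{(r)}\Psi_l(r\cdot)$ and $t=2^{-l}r$. The kernel of $P_{r,l}$ is supported in $B(0,2r)$, and
\begin{equation}\label{P}
|P_{r,l}(\lambda)|\ls2^{-ls}(1+t|\lambda|)^{-2M-1}.
\end{equation}
For $l\ge1$ we also have $|P_{r,l}(\lambda)|\ls2^{-ls}t|\lambda|$. Define
\[
P_l=\sum_{r\le1}P_{r,l}\quad(l\ge1),\qquad P_0=m^{\le1}-\sum_{l\ge1}P_l .
\]
Then $\|P_l\|_\infty\ls2^{-ls}$, and Lemma~\ref{lem-prop} gives $\|T_{P_l}\|_{2\to2}\ls2^{-ls}$. Since $\sum_lP_{r,l}=m^{(r)}$, for all $l\ge0$ and dyadic $r'\le1$ the kernel of $P_l-\sum_{r'\le r\le1}P_{r,l}$ is supported in $\overline{B(0,r')}$.

Fix $0<\epsilon<1$. We claim that $T=T_{P_l}$ has weak $(1,1)$ norm $O(A)$, where $A=2^{l(\N/2+\epsilon-s)}$. Marcinkiewicz interpolation then gives $\|T\|_{p\to p}\ls2^{l((\N+2\epsilon)\theta-s)}$ for $1<p<2$. For small $\epsilon$ these bounds decay geometrically in $l$, and the proposition follows.

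Since $T$ enlarges supports by at most $2$, it suffices to consider $f\in L^2$ supported in a $d$-ball $B_0$ of radius $1$. Let $|E|$ denote the measure of $E$. We must show that $|\{|Tf|>A\tau\}|\ls\|f\|_1/\tau$. This is clear if $\tau\le C\|f\|_1/|B_0|$.

Otherwise, local doubling gives a Calder\'on--Zygmund decomposition $f=g+\sum b_i$. Here $|g|\ls\tau$, $\|g\|_1\le\|f\|_1$, and the $b_i$ are supported in $d$-balls $B_i$ of dyadic radii $r_i\le1$ and bounded overlap, with
\[
\|b_i\|_1\ls\tau|B_i|,\qquad\sum|B_i|\ls\|f\|_1/\tau .
\]
(In case (I), select the balls using $\sum_w|f\circ w|$ on the chamber.)

Let $h_i=T_{\Phi(r_i\cdot)}b_i$. It is supported in $2B_i$, and $\|h_i\|_2\ls\tau|B_i|^{1/2}$ by Proposition~\ref{prop-pl}. Let $\mathfrak M$ be the maximal operator over $d$-balls of radius at most $2$. It is of weak type $(1,1)$, so Kolmogorov's inequality gives
\[
\sum_i|\langle h_i,u\rangle|\ls\tau\int_{\bigcup B_i}\mathfrak M(|u|^2)^{1/2}\ls\tau\Big(\sum|B_i|\Big)^{1/2}\|u\|_2 .
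\]
Thus $\|g+\sum h_i\|_2^2\ls\tau\|f\|_1$, and this part is handled by the $L^2$ bound.

Outside $3B_i$ we have
\[
T(b_i-h_i)=\sum_{r_i\le r\le1}T_{P_{r,l}(1-\Phi(r_i\cdot))}b_i .
\]
By \eqref{P}, the multiplier in the term with index $r$ is $O(2^{-ls}(r_i/t)^\epsilon(1+t|\lambda|)^{-2M})$. Its kernel is supported in $B(0,3r)$. By Proposition~\ref{prop-pl}, this term has $L^1$ norm $O(A(r_i/r)^\epsilon\|b_i\|_1)$. Summation over $r$ and $i$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-X} and \ref{thm-OC}]
We may assume $p<2$. In case (I) this is because $T_m$ is its own transpose. In case (II) the adjoint of $T_m$ is $T_{\bar m}$, and $(\bar m)_{\rho_p}=\overline{m_{-\rho_p}}$ with $-\rho_p\in W\rho_p$. Note also that for invariant $m$ the functions $m_{w\rho_p}$ differ only by an orthogonal change of variables.

Theorem~\ref{thm-OC}(a) is Proposition~\ref{prop-nec}(a). Suppose that $T_m$ is bounded on invariant functions. By Proposition~\ref{prop-nec}(b), $\psi_0m_{w\rho_p}\in\M_p$ for every $\psi_0\in C_c^\infty$. If $\psi_0=1$ on a large ball, then $(1-\psi_0)m_{w\rho_p}$ satisfies H\"ormander's condition at all scales with $s>N\theta$. So it belongs to $\M_p$ by \cite{CT}. This proves necessity in both theorems.

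Conversely, let $1\le p<2$, and suppose that all $m_{w\rho_p}$ are locally in $\M_p$ and satisfy \eqref{H} with $s>\N\theta$. By Proposition~\ref{prop-loc}, it is enough to bound $T_{m^{>1}}$ on $L^p$. For $f\in C_c^\infty$ we have $T_{m^{>1}}f=\sum_lT_{m^{>1}\Psi_l\Theta_l}f$ in $L^2$.

Choose an integer $b$ with $b(s-N\theta)>C_1$, and then $K>C_1+bN+\N+s+1$. Put $r_l=2^{bl}$ and write
\[
m^{>1}=\sum_{1<r\le r_l}m^{(r)}+m^{>r_l}.
\]
Apply Proposition~\ref{prop-large}(b) and Lemma~\ref{lem-euc}(b) to $m^{(r)}\Psi_l$. Apply Proposition~\ref{prop-large}(a) and Lemma~\ref{lem-euc}(c) to $m^{>r_l}\Psi_l$. We obtain
\begin{align*}
\|T_{m^{>1}\Psi_l\Theta_l}\|_{p\to p}&\ls\sum_{1<r\le r_l}(2^{l\N}r^N)^\theta\big((2^lr)^{-s}+2^{-lK}\big)\\
&\qquad+2^{C_1l}\big((2^lr_l)^{N\theta-s}+2^{-lK}\big)\ls2^{-cl}.
\end{align*}
This is summable in $l$. The two theorems follow, and so does the endpoint statement of the introduction.
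\end{proof}

\section{Large scale estimates on symmetric spaces}

It remains to prove Proposition~\ref{prop-large} in case (II). We may assume that $\kappa=\check\mu$ belongs to $C_c^\infty(\fa)$. Indeed, a radial mollification and a radial truncation increase the norms of $\mu_{\rho_p}$ by at most a constant factor, and the resulting operators converge strongly on $L^2(\sX)$. Put $\kappa_p=e^{\rho_p}\kappa$, and write $\|h\|_{Cv_q}=\|\hat h\|_{\M_q}$.

Let $\alpha_1,\dots,\alpha_N$ be the simple restricted roots and $\varpi_1,\dots,\varpi_N$ the dual basis. We use the coordinates $a_j=\alpha_j(a)$ on $\fa$. For $x\in\sG$ define $x^+\in\overline{\fa^+}$ and $\sH(x)\in\fa$ by $x\in\sK\exp(x^+)\sK$ and $x\in\sK\exp(\sH(x))\mathsf N$. Let $\bN$ be the opposite nilpotent subgroup. We use the following classical facts; see \cite[Chapter IV]{He}, \cite[Chapter 4]{GV} and \cite[4.A.2]{Wa}.
\begin{enumerate}[(S1)]
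\item $\sH(\bar n)\in\C$, $x^+-\sH(x)\in\C$ and $\sH(\bar n\exp h)=\sH(\bar n)+h$. Also $|(xy)^+-y^+|\le|x^+|$ and $|(xy)^+-x^+|\le|y^+|$.
\item $|\bar n^+|\ls1+\rho(\sH(\bar n))$, and $\int_{\bN}e^{-(1+\epsilon)\rho(\sH(\bar n))}d\bar n<\infty$ for $\epsilon>0$.
\item There are finite dimensional representations $\pi_j$ of $\sG$ whose highest restricted weights $\Lambda_1,\dots,\Lambda_N$ form a basis of $\fa$, with $\|\pi_j(x)\|=e^{\Lambda_j(x^+)}$. In an orthonormal basis, $e^{-\Lambda_j(h)}\pi_j(\exp h)$ is diagonal, and its entries are monomials in $e^{-h_1},\dots,e^{-h_N}$.
\item For $y\in\fa^+$ and regular $\lambda$, the spherical function is
\[
\varphi_\lambda(\exp y)=\sum_w\mathbf c(w\lambda)e^{(iw\lambda-\rho)(y)}\sum_\gamma\Gamma_\gamma(w\lambda)e^{-\gamma(y)},
\]
where $\gamma$ runs over the nonnegative integral combinations of the $\alpha_j$. The functions $\Gamma_\gamma(\lambda)$ and $\mathbf c(-\lambda)^{-1}$ are holomorphic on $\fa+i\overline{\fa^+}$. There the latter has polynomial growth, and $|\Gamma_\gamma(\lambda)|\ls(1+|\gamma|)^D$ for some $D$, by Gangolli \cite{Ga}.
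\end{enumerate}

\subsection{A lemma on pointwise products}

\begin{lem}\label{lem-point}
Let $F\in C^\infty(\fa)$ be supported in $\{a_j\ge-C_0\text{ for all }j\}$. Assume that $|\partial^\beta F|\le A$ for $|\beta|\le4N$, and that for some $B\ge A$,
\begin{equation}\label{diff}
|F(a+t\varpi_i)-F(a)|\le Be^{-c_0a_i},\qquad a\in\fa,\quad0\le t\le1,\quad1\le i\le N .
\end{equation}
Then for $0<\tau\le1/2$ and $1\le q\le2$,
\[
\|F\kappa_p\|_{Cv_q}\ls A^{1-\tau}B^\tau\|\kappa_p\|_{Cv_q},
\]
with a constant independent of $F$ and of the $W$-invariant function $\kappa$.
\end{lem}

\begin{proof}
Let $\mathcal D=\prod_j\partial_j(1+\partial_j)$, where $\partial_j=\partial/\partial a_j$. Fix $b\in\supp F$ and choose $i$ with $b_i=\max_jb_j$. On the unit cube $\prod_j[b_j,b_j+1]$, the function $F(a)-F(a-(a_i-b_i)\varpi_i)$ is bounded by $Be^{-c_0b_i}$. Its $C^{4N}$ norm is $O(A)$, and it has the same image under $\mathcal D$ as $F$. The interpolation inequality $\|\cdot\|_{C^{2N}}^2\ls\|\cdot\|_{C^0}\|\cdot\|_{C^{4N}}$ gives
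\begin{equation}\label{DF}
|\mathcal DF(b)|\ls\min\{A,(AB)^{1/2}e^{-c_0b_i/2}\}\ls A^{1-\tau}B^\tau e^{-c\tau|b|}.
\end{equation}
The function $J(x)=(1-e^{-x})_+$ is a fundamental solution of $\partial(1+\partial)$. Because of the support of $F$,
\begin{equation}\label{rep}
F(a)=\int\mathcal DF(b)\prod_jJ(a_j-b_j)\,db_1\cdots db_N .
\end{equation}
For $0<\epsilon<1$ write
\[
J(x-y)=1-e^{-\epsilon x}e^{\epsilon y}J_\epsilon(x-y),\qquad J_\epsilon(x)=e^{\epsilon x}(1-J(x)).
\]
The Fourier transform of $J_\epsilon$ is integrable. So multiplication by $J_\epsilon(a_j-b_j)$ is a superposition of modulations, and it is bounded on $Cv_q$ uniformly in $b_j$. Expanding the product, we get
\[
\Big\|\kappa_p\prod_jJ(a_j-b_j)\Big\|_{Cv_q}\ls_\epsilon e^{C\epsilon|b|}\max_{I\subset\{1,\dots,N\}}\|e^{\rho_p-\epsilon\sum_{j\in I}\alpha_j}\kappa\|_{Cv_q}.
\]
Since $\rho_p$ is regular, $\rho_p-\epsilon\sum_{j\in I}\alpha_j\in\conv(W\rho_p)$ for small $\epsilon$. By the three lines theorem, $\zeta\mapsto\log\|e^\zeta\kappa\|_{Cv_q}$ is convex, and it is $W$-invariant. Hence the maximum is at most $\|\kappa_p\|_{Cv_q}$. Choose $\epsilon$ with $C\epsilon<c\tau$, and combine this with \eqref{DF} and \eqref{rep}.
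\end{proof}

Let $\chi^+$ be the convolution of $1_{\fa^+}$ with a radial function in $C_c^\infty$ of integral $1$. Then $\sum_w\chi^+\circ w=1$, and $|a-a^+|\le C$ on $\supp\chi^+$. Moreover, $\chi^+$ does not depend on $a_i$ when $a_i\ge C$. In particular, Lemma~\ref{lem-point} applies to $F=\chi^+$.

\subsection{Proof of Proposition~\ref{prop-large}(b)}
Consider the analytic family of invariant functions
\[
\kappa^z=\sum_w(\chi^+e^{-z\rho}\kappa_p)\circ w,\qquad0\le\operatorname{Re}z\le1 .
\]
Note that $\kappa^{2\theta}=\kappa$. Let $T^z$ be the spherical multiplier operator with symbol $\widehat{\kappa^z}\Theta_l$. By Lemma~\ref{lem-point} with $q=2$, the Fourier transform of $\chi^+\kappa_p$ is $O(\|\mu_{\rho_p}\|_\infty)$. So $\|T^z\|_{2\to2}\ls\|\mu_{\rho_p}\|_\infty$ for $\operatorname{Re}z=0$.

Let $z=1+iy$. The convolution kernel of $T^z$ is a constant multiple of $\A^{-1}(\kappa^z*\check\Theta_l)$. We estimate its $L^1$ norm by Lemma~\ref{lem-Z}(a) and Theorem~\ref{thm-iso}, with $p=1$ and $\eta=\rho$. The function $(\chi^+e^{-z\rho}\kappa_p)*\check\Theta_l$ is supported where $\rho(a^+)=\rho(a)+O(1)$. Hence, by Lemma~\ref{lem-Z}(c),
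\begin{align*}
\|T^z\|_{1\to1}&\ls\|(\chi^+e^{-iy\rho}\kappa_p)*(e^\rho\check\Theta_l)\|_{\Z^1}\\
&\ls r^{N/2}\|\mu_{\rho_p}\|_\infty\|\check\Theta_l\|_{H^\omega}\ls r^{N/2}2^{l\N/2}\|\mu_{\rho_p}\|_\infty .
\end{align*}
Stein's interpolation theorem at $z=2\theta$ gives the assertion. \qed

\subsection{Proof of Proposition~\ref{prop-large}(a)}
Throughout this proof, the constant in an exponent of the form $2^{Cl}$ depends only on $\sX$. For $a\in\fa$ put
\[
E_a=\A^{-1}\Big(\sum_w\check\Theta_l(\cdot-wa)\Big),
\]
and regard it as a smooth $\sK$-bi-invariant function on $\sG$. Since $\kappa$ is invariant, the convolution kernel of $T_{\mu\Theta_l}$ is a constant multiple of
\[
\mathcal K=\A^{-1}(\kappa*\check\Theta_l)=\int_\fa\chi^+(a)\kappa(a)E_a\,da .
\]

\smallskip\noindent\textbf{Step 1: Reduction to Euclidean convolutions.}
The transpose of convolution with $\mathcal K$ is $g\mapsto\int_\sG g(\cdot\,y)\mathcal K(y)dy$. In the coordinates $\bar n\exp h$, the measure of $\sX$ is a multiple of $e^{2\rho(h)}d\bar n\,dh$. Put $\tilde g(\bar n,h)=e^{2\rho(h)/p'}g(\bar n\exp h)$. The transpose then becomes
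\[
\tilde g\longmapsto c\int_{\bN}\int_\fa\tilde g\big(\bar n_0\exp(h_0)\bar n\exp(-h_0),\,h_0+h\big)\,e^{2\rho(h)/p}\mathcal K(\bar n\exp h)\,dh\,d\bar n
\]
on $L^{p'}(d\bar n_0\,dh_0)$. For fixed $\bar n$, this is a convolution in the second variable followed by a measure preserving change of variables.

Substitute $a=h+u$ in the formula for $\mathcal K$, and use $2\rho/p=\rho+\rho_p$. This gives
\[
e^{2\rho(h)/p}\mathcal K(\bar n\exp h)=\int_\fa(F_{u,\bar n}\kappa_p)(h+u)\,du,
\]
where
\[
F_{u,\bar n}(a)=e^{-2\rho(u)/p}\chi^+(a)e^{\rho(a)}E_a(\bar n\exp(a-u)).
\]
Since $Cv_{p'}=Cv_p$, we conclude that
\begin{equation}\label{transf}
\|T_{\mu\Theta_l}\|_{p\to p}\ls\int_{\bN}\int_\fa\|F_{u,\bar n}\kappa_p\|_{Cv_p}\,du\,d\bar n .
\end{equation}
We now check the hypotheses of Lemma~\ref{lem-point} for $F=F_{u,\bar n}$.

\smallskip\noindent\textbf{Step 2: Size.}
By \eqref{B}, $\|L^j\partial_a^\beta E_a\|_2\ls2^{Cl}$ for fixed $j$ and $\beta$, uniformly in $a$. By Lemma~\ref{lem-sob} in case (I) and \eqref{vol}, it follows that $|L^j\partial_a^\beta E_a(x)|\ls2^{Cl}e^{-\rho(x^+)}$. We apply interior elliptic estimates on unit balls of $\sX$. For each left invariant differential operator $P$ on $\sG$ they give
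\begin{equation}\label{E}
|P\partial_a^\beta E_a(x)|\ls2^{Cl}e^{-\rho(x^+)}.
\end{equation}
Moreover, by \eqref{supp}, the left side vanishes unless $a^++C\rho-x^+\in\C$.

Let $a\in\supp F$, $h=a-u$ and $x=\bar n\exp h$. Write $u=v+v'$, with $v=a-x^+$ and $v'=x^+-h$. Then $v$ lies within bounded distance of $\C$. By (S1), $v'\in\sH(\bar n)+\C\subset\C$. Consequently,
\begin{equation}\label{u}
|u|\le C\rho(u)+C,\qquad\rho(\sH(\bar n))\le\rho(v')\le\rho(u)+C .
\end{equation}
Derivatives of $x$ with respect to $a$ act through left invariant vector fields. So \eqref{E} gives, for $|\beta|\le4N$,
\[
|\partial^\beta F(a)|\ls2^{Cl}e^{-(\rho+\rho_p)(u)+\rho(v)}=2^{Cl}e^{-2\theta\rho(u)-\rho(v')}.
\]
By \eqref{u}, we may therefore take
\begin{equation}\label{A}
A=C2^{Cl}e^{-c|u|}e^{-(1+\theta)\rho(\sH(\bar n))}.
\end{equation}

\smallskip\noindent\textbf{Step 3: The Cartan projection.}
In Steps 3 and 4 we prove \eqref{diff}. The letter $B$ denotes a quantity of the form $C2^{Cl}e^{C|u|}$, which may change from line to line. We may assume that $F\not\equiv0$. Then \eqref{u} and (S2) give $|\bar n^+|\ls1+|u|$.

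For bounded or negative $a_i$, \eqref{diff} follows from \eqref{A}. So let $a_i\ge C$ and $a'=a+t\varpi_i$. Then $\chi^+(a')=\chi^+(a)$, and we may assume that $a\in\supp\chi^+$. Put
\[
y=(\bar n\exp(a-u))^+,\qquad y'=(\bar n\exp(a'-u))^+ .
\]
By (S1), $|y-a|+|y'-a'|\ls1+|u|$.

For $h=a-u$, (S3) and (S1) give
\[
e^{\Lambda_j(y-h)}=\big\|\pi_j(\bar n)\,e^{-\Lambda_j(h)}\pi_j(\exp h)\big\|\ge1 .
\]
When $h$ is replaced by $h+t\varpi_i$, only the diagonal entries containing $e^{-h_i}$ change. Those entries are at most $Be^{-a_i}$, because every coordinate of $h$ is at least $-C(1+|u|)$. Also $\|\pi_j(\bar n)\|\le B$. The logarithm is Lipschitz on $[1,\infty)$ and the $\Lambda_j$ form a basis. Hence
\begin{equation}\label{cartan}
|y'-y-t\varpi_i|\le Be^{-a_i}.
\end{equation}

For $z\in\overline{\fa^+}$ define $\Xi(a,z)=e^{\rho(z)}E_a(\exp z)$. By \eqref{E}, $\Xi$ and its gradient in $z$ are $O(2^{Cl})$. We have
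\[
F(a)=e^{-2\rho(u)/p}\chi^+(a)e^{\rho(a-y)}\Xi(a,y).
\]
In view of \eqref{cartan}, it remains to prove that
\begin{equation}\label{Xi}
|\Xi(a+t\varpi_i,y+t\varpi_i)-\Xi(a,y)|\le Be^{-ca_i}
\end{equation}
whenever $a\in\supp\chi^+$, $y\in\overline{\fa^+}$ and $|y-a|\ls1+|u|$.

\smallskip\noindent\textbf{Step 4: Proof of \eqref{Xi}.}
Suppose first that $\min_jy_j\ge\varepsilon$, where $0<\varepsilon\le1$. The spherical inversion formula and (S4) give
\[
\Xi(a,y)=\sum_\gamma\sum_{w\in W}e^{-\gamma(y)}I_\gamma(y-wa),\qquad
I_\gamma(z)=c\int_\fa\Theta_l(\lambda)\frac{\Gamma_\gamma(\lambda)}{\mathbf c(-\lambda)}e^{i\lambda(z)}d\lambda .
\]
We estimate the integral as it stands, and also after moving the contour to $\fa+i\rho$. This gives
\[
|I_\gamma(z)|\ls2^{Cl}(1+|\gamma|)^D\min\{1,e^{-\rho(z)}\}.
\]
Consider the effect of adding $t\varpi_i$ to both $a$ and $y$. There are three kinds of terms.
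\begin{itemize}
\item If $\gamma(\varpi_i)=0$ and $w\varpi_i=\varpi_i$, the term does not change.
\item If $\gamma(\varpi_i)\ge1$, then $e^{-\gamma(y)}\le e^{-y_i/2}e^{-\gamma(y)/2}$, and $y_i\ge a_i-C(1+|u|)$.
\item If $w\varpi_i\ne\varpi_i$, then
\[
\rho(y-wa)=\rho(y-a)+\sum_ja_j\,\rho(\varpi_j-w\varpi_j)\ge ca_i-C(1+|u|),
\]
because each $\rho(\varpi_j-w\varpi_j)$ is nonnegative, and it is positive for $j=i$.
\end{itemize}
The last two bounds also hold at the shifted point. Since $\sum_\gamma(1+|\gamma|)^De^{-\gamma(y)/2}\ls\varepsilon^{-D-N}$, the left side of \eqref{Xi} is at most $B\varepsilon^{-D-N}e^{-ca_i}$.

For general $y\in\overline{\fa^+}$, replace $y$ by $y+\varepsilon\sum_j\varpi_j$. By the gradient bound this costs $O(2^{Cl}\varepsilon)$. The choice $\varepsilon=\min\{1,e^{-c'a_i}\}$, with $c'$ small, proves \eqref{Xi} and hence \eqref{diff}.

\smallskip\noindent\textbf{Step 5: Conclusion.}
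Lemma~\ref{lem-point} and \eqref{A} now give
\[
\|F_{u,\bar n}\kappa_p\|_{Cv_p}\ls2^{Cl}e^{-((1-\tau)c-C\tau)|u|}\,e^{-(1-\tau)(1+\theta)\rho(\sH(\bar n))}\,\|\mu_{\rho_p}\|_{\M_p}.
\]
Choose $\tau$ so small that $(1-\tau)c>C\tau$ and $(1-\tau)(1+\theta)>1$. This is possible because $\theta>0$. By (S2), the right side is integrable over $\fa\times\bN$. Inserting it in \eqref{transf} proves Proposition~\ref{prop-large}(a), and with it Theorem~\ref{thm-X}. \qed

\end{document}
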